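\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diameter indices for spaces of Lipschitz functions]{The range of the diameter indices for spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four diameter two properties and their weak$^*$ versions are measured by eight indices with values in $[0,2]$. We determine exactly which eight-tuples occur for the spaces $\Lip_0(M)$. Apart from the obvious inequalities, there are only two restrictions: if the unit ball has arbitrarily small slices, or weakly open subsets, then it has arbitrarily small weak$^*$ ones. We also characterise the strong and the symmetric strong diameter two property of $\Lip_0(M)$ by conditions on the metric alone.
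\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a nonzero real Banach space with closed unit ball $B_X$. By a \emph{slice} of $B_X$ we mean a nonempty set $\{x\in B_X\colon F(x)>t\}$, where $F\in X^*$ and $t\in\R$. Consider the following indices:
\begin{itemize}
\item $\sigma_1$ is the infimum of the diameters of slices of $B_X$;
\item $\sigma_2$ is the infimum of the diameters of nonempty relatively weakly open subsets of $B_X$;
\item $\sigma_3$ is the infimum of the diameters of convex combinations of slices of $B_X$;
\item $\sigma_4$ is the infimum, over all finite families $S_1,\dots,S_n$ of slices of $B_X$, of
\[
\sup\{2\|g\|\colon \text{there are $f_1,\dots,f_n$ with $f_i\pm g\in S_i$ for every $i$}\}.
\]
\end{itemize}
The equalities $\sigma_1=2$, $\sigma_2=2$, $\sigma_3=2$, and $\sigma_4=2$ define, respectively, the \emph{slice diameter $2$ property} (slice-D2P), the \emph{diameter $2$ property} (D2P), the \emph{strong diameter $2$ property} (SD2P), and the \emph{symmetric strong diameter $2$ property} (SSD2P). In a dual space, weak$^*$ slices and weak$^*$ open sets give indices $\sigma_1^*,\dots,\sigma_4^*$ and the weak$^*$ versions of these properties. One always has
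\begin{equation}\label{eq:trivial}
\sigma_1\geq\sigma_2\geq\sigma_3\geq\sigma_4,\qquad
\sigma_1^*\geq\sigma_2^*\geq\sigma_3^*\geq\sigma_4^*,\qquad
\sigma_j\leq\sigma_j^*.
\end{equation}
Here $\sigma_2\geq\sigma_3$ and $\sigma_2^*\geq\sigma_3^*$ are Bourgain's lemma \cite[Lemma II.1]{GGMS}, and the rest is immediate.

Let $M$ be a metric space with a base point $0$ and at least two points. We study the space $\Lip_0(M)$ of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant and regarded as the dual of the Lipschitz-free space over $M$. We write $B_M$ for its unit ball and $\sigma_j(M)$, $\sigma_j^*(M)$ for its indices.

Proch\'azka and Rueda Zoca \cite{PR} characterised the $w^*$-SD2P of $\Lip_0(M)$ by the long trapezoid property (LTP) of $M$, and Ostrak \cite{O} characterised the $w^*$-SSD2P by the strong long trapezoid property (SLTP). Langemets and Rueda Zoca \cite[Theorem 2.2]{LR} showed that $\Lip_0(M)$ has the SSD2P unless $M$ is bounded and uniformly discrete. Haller, Ostrak, and P\~oldvere \cite{HOP} proved that the SSD2P, the SD2P, and the D2P are distinct for these spaces. Haller, Kaasik, and Ostrak then found a space $\Lip_0(M)$ with the $w^*$-SSD2P and slices of diameter at most $1+\eps$ \cite[Example 3.2]{HKO1}, and one with the slice-D2P but not the $w^*$-D2P \cite{HKO2}. Our main result contains all these separations and describes every possible quantitative behaviour.

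\begin{thm}\label{thm:main}
Let $t_j,t_j^*\in[0,2]$, $j=1,\dots,4$. There is a pointed metric space $M$ with $\sigma_j(M)=t_j$ and $\sigma_j^*(M)=t_j^*$ for every $j$ if and only if
\begin{enumerate}
\item[(a)] $t_1\geq t_2\geq t_3\geq t_4$, $t_1^*\geq t_2^*\geq t_3^*\geq t_4^*$, and $t_j\leq t_j^*$ for every $j$;
\item[(b)] for $j\in\{1,2\}$, if $t_j=0$, then $t_j^*=0$.
\end{enumerate}
In that case $M$ can be chosen countable, bounded, and uniformly discrete.
\end{thm}

For instance, $\Lip_0(M)$ can have the slice-D2P while $B_M$ has arbitrarily small nonempty relatively weak$^*$ open subsets. It can have the D2P while $B_M$ has arbitrarily small convex combinations of weak$^*$ slices. For the weak topology, such extreme differences were first obtained by Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca \cite{BLR1,BLR2}, by renorming spaces containing $c_0$. Further, for every $\eps>0$, some $\Lip_0(M)$ has the $w^*$-SSD2P and a slice of diameter less than $\eps$, but no single $M$ works for all $\eps$. Finally, all fifteen combinations of the eight properties permitted by \eqref{eq:trivial} occur.

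In \cite[Theorems 2.3 and 3.3]{HOP}, sequential versions of the SLTP and the LTP were shown to imply the SSD2P and the SD2P. They are not necessary, and weaker sufficient conditions, the FSLTP and the FLTP, were given in \cite{HKO1}. The SD2P was characterised in \cite[Section 3]{HKO2} in terms of optimal finitely additive measures, and the necessity of the FLTP was left open there. Descriptions in terms of the metric were asked for in \cite[Question 5.3]{HKO1}. We settle these matters for the two strong properties; the definitions are in Section~\ref{sec:metric}.

\begin{thm}\label{thm:metric}
For a pointed metric space $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lip_0(M)$ has the SD2P (respectively, the SSD2P);
\item[(ii)] $M$ has the set-LTP (respectively, the set-SLTP);
\item[(iii)] $M$ has the FLTP (respectively, the FSLTP).
\end{enumerate}
\end{thm}

We do not obtain descriptions like (ii) for the D2P and the slice-D2P.

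We use the following notation. For a bounded uniformly discrete $M$, put $r=\inf_{x\neq y}d(x,y)$ and $R=\diam M$. Then $\|f\|_\infty\leq R\|f\|$ and $\|f\|\leq 2\|f\|_\infty/r$ for $f\in\Lip_0(M)$. Hence, with $\one_p$ the indicator function of $\{p\}$,
\begin{equation}\label{eq:sum}
\sum_{p\neq0}|F(\one_p)|<\infty\qquad\text{for every }F\in\Lip_0(M)^*.
\end{equation}
On $B_M$, weak$^*$ convergence is pointwise convergence. A \emph{measure} on a set is a finite, non-negative, finitely additive measure on its power set. For $P,Q\subset M$, we put $d(P,Q)=\inf\{d(x,y)\colon x\in P,\ y\in Q\}$.

\section{The SD2P and the SSD2P for spaces of Lipschitz functions}\label{sec:metric}

We relax the sequential properties of \cite{HOP} in two ways. The exceptional sets may overlap slightly, and the distance of two points is replaced by the distance of two sets containing them.

\begin{defn}[cf. {\cite[Definitions 2.2 and 3.2]{HOP}}]
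We say that $M$ has the \emph{set-LTP} if, for every $\eps\in(0,1)$ and every finite family $\mathcal N$ of nonempty subsets of $M$, there are $k\in\N$, sets $A_1,\dots,A_k\subset M$, and points $u_m\neq v_m$, $m=1,\dots,k$, such that no point lies in more than $\eps k$ of the sets $A_m$, and
\begin{equation}\label{eq:setLTP}
(1-\eps)\bigl(d(P,Q)+d(u_m,v_m)\bigr)\leq d(x,u_m)+d(y,v_m)
\end{equation}
for all $m$, all $P,Q\in\mathcal N$, and all $x\in P\setminus A_m$, $y\in Q\setminus A_m$. We say that $M$ has the \emph{set-SLTP} if one can also arrange that
\begin{multline}\label{eq:setSLTP}
(1-\eps)\bigl(d(P,Q)+d(P',Q')+2d(u_m,v_m)\bigr)\\
\leq d(x,u_m)+d(y,u_m)+d(z,v_m)+d(w,v_m)
\end{multline}
whenever, in addition, $P',Q'\in\mathcal N$, $z\in P'\setminus A_m$, and $w\in Q'\setminus A_m$.
\end{defn}

\begin{defn}[{\cite[Definitions 2.3 and 2.5]{HKO1}}]
The space $M$ has the \emph{FLTP} if the following holds. For every measure $\mu$ on $\{(x,y)\in M^2\colon x\neq y\}$, every $\eps\in(0,1)$, and every finite $\Phi\subset B_M$, there are $A\subset M$ with $\mu\{(x,y)\colon x\in A\text{ or }y\in A\}<\eps$ and distinct $u,v\in A$ such that
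\[
(1-\eps)\bigl(f(x)-f(y)+d(u,v)\bigr)\leq d(x,u)+d(y,v)
\]
for all $f\in\Phi$ and $x,y\notin A$. The \emph{FSLTP} also requires that
\begin{multline*}
(1-\eps)\bigl(f(x)-f(y)+f'(z)-f'(w)+2d(u,v)\bigr)\\
\leq d(x,u)+d(y,u)+d(z,v)+d(w,v)
\end{multline*}
for all $f,f'\in\Phi$ and $x,y,z,w\notin A$.
\end{defn}

The implications (iii)$\Rightarrow$(i) of Theorem~\ref{thm:metric} are \cite[Theorems 2.4 and 2.6]{HKO1}. For the converse, we apply the following standard fact to an $L_2$-seminorm.

\begin{lemma}\label{lem:Hilbert}
Let $T$ be a bounded operator from $X$ to a Hilbert space, and let $\delta>0$.
\begin{enumerate}
\item[(a)] Every slice of $B_X$ contains a slice $S$ with $\diam T(S)<\delta$.
\item[(b)] For every $f\in B_X$, there is a convex combination $C$ of slices of $B_X$ such that $\|T(g-f)\|<\delta$ for all $g\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $K=\overline{T(B_X)}$ is the closed convex hull of its denting points \cite{Ph}. Each denting point lies in open half-spaces $W$ with $W\cap K$ arbitrarily small, and $B_X\cap T^{-1}(W)$ is a slice. Approximating $Tf$ by a convex combination of denting points gives (b). If the slice in (a) is given by $F>t$, replace $T$ by $(T,F)$ and use a denting point whose last coordinate exceeds $t$.
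\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Suppose first that $M$ is unbounded or not uniformly discrete. By \cite[Proposition 2.4]{HOP}, for every $\eps$ there are pairwise disjoint sets $A_m$ and distinct $u_m,v_m\in A_m$, $m\in\N$, satisfying \eqref{eq:setLTP} and \eqref{eq:setSLTP} for all singletons $P,Q,P',Q'$. This gives both versions of (ii) and (iii), and hence of (i). So we assume that $M$ is bounded and uniformly discrete.

Let $\Phi\subset B_M$ be finite; we may always assume that $0\in\Phi=-\Phi$. Call a triple $(A,u,v)$ with $A\subset M$ and $u\neq v$ \emph{$\delta$-good} for $\Phi$ if
\begin{equation}\label{eq:good}
f(x)-f(y)+d(u,v)\leq d(x,u)+d(y,v)+\delta
\end{equation}
for all $f\in\Phi$ and $x,y\notin A$. When treating the SSD2P, we also require that
\begin{multline}\label{eq:good2}
f(x)-f(y)+f'(z)-f'(w)+2d(u,v)\\
\leq d(x,u)+d(y,u)+d(z,v)+d(w,v)+\delta
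\end{multline}
for all $f,f'\in\Phi$ and $x,y,z,w\notin A$. Goodness is symmetric in $u$ and $v$. Consider the condition
\begin{itemize}
\item[$(*)$] for every $\Phi$, every $\delta>0$, and every measure $\nu$ on $M$, there is a $\delta$-good triple $(A,u,v)$ with $\nu(A)<\delta$.
\end{itemize}
It suffices to prove (i)$\Rightarrow$$(*)$$\Rightarrow$(iii) and $(*)$$\Leftrightarrow$(ii).

\smallskip
(i)$\Rightarrow$$(*)$. Let $\Phi=\{f_1,\dots,f_n\}$ and $\eta\in(0,1)$. Let $T$ be the natural map from $\Lip_0(M)$ to the Hilbert space generated by the seminorm $(\int f^2\,d\nu)^{1/2}$. By Lemma~\ref{lem:Hilbert}, there are convex combinations of slices $C_i$ with $\|T(g-f_i)\|<\eta^2$ for $g\in C_i$. Note that $\|Th\|<\eta^2$ implies $\nu\{|h|>\eta\}\leq\eta^2$.

Under the SD2P, the set $\frac1n\sum_iC_i$ has an element of norm greater than $1-\eta/n$. So there are $g_i\in C_i$ and $u\neq v$ with $g_i(v)-g_i(u)\geq(1-\eta)d(u,v)$ for every $i$. Put $A=\bigcup_i\{|g_i-f_i|>\eta\}$. Then $\nu(A)\leq n\eta^2$ and, for $x,y\notin A$,
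\begin{align*}
d(x,u)+d(y,v)&\geq g_i(x)-g_i(u)+g_i(v)-g_i(y)\\
&\geq f_i(x)-f_i(y)+d(u,v)-(R+2)\eta.
\end{align*}

Under the SSD2P, applied to all the slices making up $C_1,\dots,C_n$, there are $g,g_1,\dots,g_n$ with $\|g\|>1-\eta$ and $g_i\pm g\in C_i$. Then $\|Tg\|<\eta^2$ and $\|T(g_i-f_i)\|<\eta^2$, so the set $A=\{|g|>\eta\}\cup\bigcup_i\{|g_i-f_i|>\eta\}$ satisfies $\nu(A)\leq(n+1)\eta^2$. Choose $u\neq v$ with $g(u)-g(v)\geq(1-\eta)d(u,v)$. Since
\[
|g_i(p)-g_i(q)|+|g(p)-g(q)|\leq d(p,q)\qquad\text{for all }p,q\in M,
\]
we have $|g_i(u)-g_i(v)|\leq\eta R$ and, for $x\notin A$,
\begin{align*}
d(x,u)&\geq|f_i(x)-g_i(u)|+g(u)-2\eta,\\
d(x,v)&\geq|f_i(x)-g_i(u)|-g(v)-(R+2)\eta.
\end{align*}
Adding such inequalities gives \eqref{eq:good} and \eqref{eq:good2} with error $(4R+8)\eta$. In both cases, a small $\eta$ yields $(*)$.

\smallskip
$(*)$$\Rightarrow$(iii). We first show that $u,v\in A$ can be achieved in $(*)$. Let $\delta<\min\{r,1\}$, and let $Z$ be the finite set of points $p$ with $\nu(\{p\})\geq\delta$. Choose $\delta$-good triples $(A_l,u_l,v_l)$, $l=0,\dots,|Z|$, by applying $(*)$ to $\nu$ plus unit masses at the points $u_i,v_i$ with $i<l$. Thus $\nu(A_l)<\delta$, and $A_l$ misses $Z$ and these earlier points. If $u_l,v_l\notin Z$ for some $l$, we add both points to $A_l$ and get a set of measure less than $3\delta$.

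Otherwise we may assume that $v_l\in Z$ for all $l$. Then $u_l\in A_l$, since \eqref{eq:good} fails for $f=0$, $x=u_l$, $y=v_l$. Hence the points $u_l$ are distinct. Choose $i<l$ with $v_i=v_l=:p$ and put $A=A_i\cup A_l$. Taking $y=p$ in \eqref{eq:good}, we get
\[
|f(x)-f(p)|+d(u_s,p)\leq d(x,u_s)+\delta\qquad(s\in\{i,l\},\ f\in\Phi,\ x\notin A).
\]
Adding these inequalities shows that $(A,u_i,u_l)$ satisfies \eqref{eq:good} and \eqref{eq:good2} with error $4\delta$. Also $\nu(A)<2\delta$ and $u_i,u_l\in A$.

Now, given $\mu$ and $\eps$, apply the improved $(*)$ with the sum of the two marginals of $\mu$ as $\nu$, and with $\delta=\eps\min\{r,1\}$. As $d(x,u)\geq r$ for $x\notin A$, the additive error is absorbed by the factor $1-\eps$.

\smallskip
$(*)$$\Rightarrow$(ii). Let $\Phi$ contain the functions $d(\cdot,Q)-d(0,Q)$, $Q\in\mathcal N$. Every $\eps r$-good triple then satisfies \eqref{eq:setLTP}, and also \eqref{eq:setSLTP} in the symmetric case. Let $\mathcal A$ be the family of sets occurring in such triples.

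The convex hull of $\{\one_A\colon A\in\mathcal A\}$ meets the open convex set $\{\varphi\in\ell_\infty(M)\colon\sup\varphi<\eps\}$. Indeed, a separating functional would be positive, because the latter set is stable under subtracting non-negative functions. It would thus be a nonzero measure $\nu$ with $\nu(A)\geq\eps\nu(M)$ for all $A\in\mathcal A$, contrary to $(*)$. Taking rational coefficients and repeating sets, we obtain $A_1,\dots,A_k\in\mathcal A$ with $\sum_m\one_{A_m}\leq\eps k$.

\smallskip
(ii)$\Rightarrow$$(*)$. Let $\mathcal N$ be a finite partition of $M$ into sets on which every $f\in\Phi$ oscillates by at most $\eps$. Then $f(x)-f(y)\leq d(P,Q)+2\eps$ for $x\in P\in\mathcal N$ and $y\in Q\in\mathcal N$. So the triples $(A_m,u_m,v_m)$ given by (ii) are $(4R+4)\eps$-good. Since $\sum_m\nu(A_m)\leq\eps k\nu(M)$, one of them has $\nu(A_m)\leq\eps\nu(M)$. A small $\eps$ yields $(*)$.
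\end{proof}

\section{Small slices force small weak$^*$ slices}

In this section we prove the restriction (b) of Theorem~\ref{thm:main} in a quantitative form. The function $h$ in the proof comes from Farmer's description of the extreme points of $B_M$ \cite{F}.

\begin{prop}\label{prop:small}
If $M$ is bounded and uniformly discrete, then
\[
\sigma_j^*(M)\leq \frac{4R}{r}\,\sigma_j(M)\qquad\text{for }j\in\{1,2\}.
\]
\end{prop}

\begin{rem}
The order $R/r$ is optimal. Proposition~\ref{prop:hide} below gives, for every integer $L\geq8$, a space with $R/r\leq4L$, $\sigma_1^*=\sigma_2^*=2$, and $\sigma_2\leq\sigma_1\leq4/L$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We may assume that $\sigma_j(M)<\eta<1$. Choose a nonempty set $U=\{g\in B_M\colon F_i(g)>t_i,\ i\leq n\}$ of diameter less than $\eta$, with $n=1$ if $j=1$. Choose $\gamma>0$ so that $V=\{g\in B_M\colon F_i(g)>t_i+\gamma,\ i\leq n\}$ is nonempty. By \eqref{eq:sum}, there is a finite set $N\ni0$ with $R|F_i(\one_p)|<\gamma$ for all $i$ and all $p\notin N$. We claim that
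\begin{equation}\label{eq:pin}
f\in V,\quad g\in B_M,\quad \max_N|g-f|\leq\delta\quad\Longrightarrow\quad\|g-f\|\leq\frac{2(\delta+\eta R)}r.
\end{equation}

Let $p\notin N$ and $r_p=d(p,M\setminus\{p\})$. The function $f-\eta r_p\one_p$ is at distance $\eta$ from $f$ and satisfies the inequalities defining $U$, so it is not in $B_M$. Hence there is a $q\neq p$ with
\[
f(q)-f(p)>d(p,q)-\eta r_p\geq(1-\eta)d(p,q).
\]
If $q\notin N$, we repeat this step from $q$. Each step increases the bounded function $f$ by at least $(1-\eta)r$. So we reach a point $p^+\in N$ with $f(p^+)-f(p)\geq(1-\eta)d(p,p^+)$, and then
\[
g(p)\geq g(p^+)-d(p,p^+)\geq f(p)-\delta-\eta R.
\]
Starting from $f+\eta r_p\one_p$, we likewise get $g(p)\leq f(p)+\delta+\eta R$. This proves \eqref{eq:pin}, and the case $j=2$ follows on letting $\delta\to0$.

Let $j=1$ and $\delta>0$. By Lemma~\ref{lem:Hilbert}, the slice $V$ contains a slice $S=\{g\in B_M\colon F(g)>1-\beta\}$, $\|F\|=1$, on which $g(x)$ varies by less than $\delta$ for each $x\in N$. Choose $f\in B_M$ with $F(f)>1-\beta/2$, and put
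\[
h(x)=\inf\sum_{l=1}^k\bigl(d(x_{l-1},x_l)-|f(x_{l-1})-f(x_l)|\bigr),
\]
the infimum being over all finite chains $0=x_0,\dots,x_k=x$. Then $|h(x)-h(y)|\leq d(x,y)-|f(x)-f(y)|$, so $f\pm h\in B_M$. Moreover, $F(f\pm h)=2F(f)-F(f\mp h)>1-\beta$. Thus $f\pm h\in S$, and $h<\delta$ on $N$.

For every $x\in N$, fix a chain from $0$ to $x$ with sum less than $\delta$. List the steps of all these chains as pairs $(y_l,z_l)$, ordered so that $f(y_l)\geq f(z_l)$, and put
\[
D(g)=\sum_l\bigl(d(y_l,z_l)-g(y_l)+g(z_l)\bigr).
\]
All the terms are non-negative for $g\in B_M$. The set $\{g\in B_M\colon D(g)<|N|\delta\}$ is a weak$^*$ slice containing $f$. If $g$ belongs to it, summing along the chains gives $|g-f|\leq D(g)+D(f)<2|N|\delta$ on $N$. Since $N$ does not depend on $\delta$, \eqref{eq:pin} completes the proof.
\end{proof}

\section{Every admissible tuple occurs for spaces of Lipschitz functions}

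We construct eight families of metric spaces and glue them together. To \emph{glue} pointed metric spaces, identify their base points and put $d(x,y)=d(x,0)+d(0,y)$ for points of different spaces.

\begin{lemma}\label{lem:glue}
If $M$ is glued from finitely many spaces, then each of its eight indices is the maximum of the corresponding indices of these spaces.
\end{lemma}
\begin{proof}
It suffices to consider two spaces $M_1,M_2$. Then $\Lip_0(M)=\Lip_0(M_1)\oplus_\infty\Lip_0(M_2)$, also as dual spaces, and the argument is the same for both topologies. A product of open sets is open, and a product of slices contains a slice, defined by the sum of the two functionals. This gives the upper estimates. For $j=3,4$, one uses all products $S_i\times S_l'$ of the given slices, with weights $\lambda_i\lambda_l'$ if $j=3$. Conversely, every slice (nonempty open subset) of $B_{M_1}\times B_{M_2}$ contains a set $S\times\{y\}$, where $S$ is a slice (nonempty open subset) of $B_{M_1}$, and similarly for $M_2$. This gives the lower estimates.
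\end{proof}

Fix $\tau\in(0,1]$. Our first aim is the following.

\begin{prop}\label{prop:basic}
For every $j\in\{1,2,3,4\}$, there is a countable, bounded, uniformly discrete space $M_j(\tau)$ whose indices satisfy $\sigma_i=\sigma_i^*=2\tau$ for $i\leq j$ and $\sigma_i=\sigma_i^*=0$ for $i>j$.
\end{prop}

Each $M=M_j(\tau)$ will have all nonzero distances in $[1,4]$. It will contain distinct points $0$, $\omega$, and $u_m,v_m$ $(m\in\N)$, with $d(u_m,v_m)=1$. For some $c\in\{1,2\}$, we will have
\begin{equation}\label{eq:cap}
d(0,\omega)=2c-\tau,\qquad d(0,x)=d(\omega,x)=c\quad\text{for }x\notin\{0,\omega\}.
\end{equation}
On the weak$^*$ slice $\{f\in B_M\colon f(\omega)>2c-\tau-\delta\}$, every value $f(x)$ is confined to an interval of length $\tau+\delta$. Hence \eqref{eq:cap} gives $\sigma_1^*(M)\leq2\tau$.

An \emph{$m$-modification} of $f\in B_M$ is a member of $B_M$ that agrees with $f$ outside $\{u_m,v_m\}$. We call $m$ \emph{free} for $f$ if $f$ has $m$-modifications $f^+$ and $f^-$ with $\pm(f^\pm(u_m)-f^\pm(v_m))\geq\tau$. Put $g_m=\frac\tau2(\one_{u_m}-\one_{v_m})$ and consider these conditions:
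\begin{itemize}
\item[(F1)] every slice of $B_M$ contains a function with infinitely many free indices;
\item[(F2)] every $f\in B_M$ has infinitely many free indices;
\item[(F3)] every $m$ is free for every $f\in B_M$;
\item[(F4)] for all $f\in B_M$ and $m\in\N$, there is an $f'$ such that $f'\pm g_m$ are both $m$-modifications of $f$.
\end{itemize}

\begin{lemma}[cf. {\cite[Lemmas 2.1, 3.1, and 3.5]{HOP}}]\label{lem:lower}
Condition \textup{(F$j$)} implies that $\sigma_j(M)\geq2\tau$.
\end{lemma}
\begin{proof}
By \eqref{eq:sum}, any $m$-modifications of $f$ converge weakly to $f$ as $m\to\infty$. Since $\|f^+-f^-\|\geq2\tau$, the cases $j=1,2$ follow. Given slices $S_1,\dots,S_n$, pick $f_i\in S_i$ and $m$ so large that all $m$-modifications of $f_i$ lie in $S_i$. Under (F3), every convex combination satisfies $\|\sum_i\lambda_i(f_i^+-f_i^-)\|\geq2\tau$. Under (F4), we have $f_i'\pm g_m\in S_i$ and $\|g_m\|\geq\tau$.
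\end{proof}

We also note that $m$ is free for $f$ whenever
\begin{equation}\label{eq:free}
|f(x)-f(y)|+\tau\leq d(x,u_m)+d(y,v_m)\qquad\text{for all }x,y\notin\{u_m,v_m\}.
\end{equation}
Indeed, with $x$ ranging outside $\{u_m,v_m\}$, put $a=\sup_x(f(x)-d(x,v_m))$ and
\[
f^+(p)=\min\Bigl\{a+d(p,v_m),\ \inf_x\bigl(f(x)+d(x,p)\bigr)\Bigr\}.
\]
This is an $m$-modification with $f^+(v_m)=a$ and $f^+(u_m)\geq a+\tau$. The same construction for $-f$ gives $-f^-$.

By \eqref{eq:trivial}, Proposition~\ref{prop:basic} follows once we construct $M_j(\tau)$ satisfying (F$j$) and, if $j<4$, also $\sigma_{j+1}^*=0$. In the first three examples, \eqref{eq:cap} is imposed with $c=1$. All their nonzero distances lie in $[1,2]$, so the triangle inequality is automatic.

\begin{ex}
Let $M_4(\tau)=\{0,\omega\}\cup\{u_m,v_m\colon m\in\N\}$, with all remaining distances equal to $1$. The range of any $f\in B_M$ lies in an interval of length $2-\tau$. Assigning the midpoint of this interval to $u_m$ and $v_m$ gives the function $f'$ required in (F4).
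\end{ex}

\begin{ex}
We add $0$ and $\omega$ to the space of \cite[Example 3.1]{O} and \cite[Example 3.4]{HOP}. Thus $M_3(\tau)=\{0,\omega,a_1,a_2,b_1,b_2\}\cup\{u_m,v_m\colon m\in\N\}$, where
\[
d(a_i,b_l)=d(a_i,u_m)=d(b_l,v_m)=d(u_m,v_m)=1,
\]
and all remaining distances are $2$. Inequality \eqref{eq:free} is clear if its right-hand side is at least $3$. Otherwise $x\in\{0,\omega,a_1,a_2\}$ and $y\in\{0,\omega,b_1,b_2\}$, so $d(x,y)\leq2-\tau$. Hence (F3) holds.

Let $S_1$ and $S_2$ be the weak$^*$ slices given by $f(a_1)-f(a_2)>2-\delta$ and $f(b_1)-f(b_2)>2-\delta$. If $d(a_1,x)+d(x,a_2)=2$, then $f(a_1)-f(x)$ varies by less than $\delta$ on $S_1$. So $f_1\pm g\in S_1$ implies $|g(x)-g(a_1)|<\delta/2$ for such $x$. The same holds for $S_2$ and $b_1,b_2$. Every point is of one of these two kinds, and $0$ is of both. Thus $f_i\pm g\in S_i$, $i=1,2$, forces $\|g\|_\infty\leq\delta$, and $\sigma_4^*=0$.
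\end{ex}

\begin{ex}
Split $\N$ into infinite sets $\Lambda_k$, $k\in\N$, and call $Y_k=\{u_m,v_m\colon m\in\Lambda_k\}$ a block. Let $M_2(\tau)=\{0,\omega\}\cup\bigcup_kY_k$. Two points of the same block with different indices $m$ are at distance $2$, and all remaining distances are $1$.

Let $f\in B_M$. Two points $x,y$ with $f(x)-f(y)>2-\tau$ must lie in a common block. There is at most one such block, since a pair $x',y'$ from another one would give
\[
2<f(x)-f(y)+f(x')-f(y')\leq d(x,y')+d(x',y)=2.
\]
Let $Y_k$ be this block, or any block if there is none, and let $m\in\Lambda_k$. If $x$ or $y$ is in $Y_k$, the right-hand side of \eqref{eq:free} is at least $3$. Otherwise $|f(x)-f(y)|\leq2-\tau$. Hence (F2) holds.

Pick $x_k,y_k\in Y_k$ at distance $2$, and let $S_k=\{f\in B_M\colon f(x_k)-f(y_k)>2-\delta\}$. Outside $Y_k$, any $f\in S_k$ takes values in $[f(x_k)-1,f(y_k)+1]$, an interval of length less than $\delta$ containing $f(0)=0$. On $Y_k$ we have $|f|\leq1$. So every $f\in\frac1n\sum_{k\leq n}S_k$ satisfies $\|f\|_\infty\leq\delta+1/n$, and $\sigma_3^*=0$.
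\end{ex}

The next example uses odd cycles. An integer-valued function cannot be steep on every step of such a cycle, whereas a real-valued one almost can. Rounding in spaces with integer distances is also used in \cite[Section 2]{HKO2}.

\begin{ex}\label{ex:cycle}
Split $\N$ into infinite sets $\Lambda_{k,i}$, where $k\in\N$ and $i\in\mathbb Z/(2k+1)\mathbb Z$. The block $Y_k$ consists of points $a_{k,i}$ and of the points $u_m,v_m$ with $m\in\bigcup_i\Lambda_{k,i}$. For $m\in\Lambda_{k,i}$, join $u_m$ and $v_m$ to each other and to both $a_{k,i}$ and $a_{k,i+1}$ by edges of length $1$. The block $Y_0=\{0,\omega\}$ has one edge, of length $4-\tau$. Join any two points of different blocks by an edge of length $2$. Let $M_1(\tau)$ be this graph with its path metric. Then \eqref{eq:cap} holds with $c=2$, and the Lipschitz condition can be checked on edges.

Call $f\in B_M$ \emph{special} if $|f(\omega)|>2$ or $f$ is integer-valued. If $|f(\omega)|\leq2$, the functions $\lfloor f+l/n\rfloor$, $l=0,\dots,n-1$, belong to $B_M$, because rounding preserves integer bounds on differences. Their mean is $\lfloor nf\rfloor/n$, which tends to $f$ in norm. Hence every slice contains a special function.

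Let $f$ be special. We find $k\geq1$, an index $i$, and a closed interval $I$ of length at least $\tau$ such that:
\begin{itemize}
\item every point of $I$ is within $2$ of every value of $f$ outside $Y_k$;
\item $f(a_{k,i})$ and $f(a_{k,i+1})$ lie in $I$ and differ by at most $1$.
\end{itemize}
If $|f(\omega)|>2$, take $k=1$ and $I=[-2,2]\cap[f(\omega)-2,f(\omega)+2]$. This interval has length in $[\tau,2)$ and contains all values of $f$ outside $Y_0$. Two of the three values $f(a_{1,i})$ lie in the same half of it.

Otherwise $f$ is integer-valued and $|f(\omega)|\leq2$. If $\max f-\min f\leq2$, take $k=1$ and an interval $I\supset f(M)$ of length $2$. If not, the maximum and the minimum are attained in a common block $Y_k$ with $k\geq1$, and we take $I=[\min f,\max f]$. The $2k+1$ integers $f(a_{k,i+1})-f(a_{k,i})$ lie in $[-2,2]$ and sum to zero, so they cannot all be $\pm2$. This provides $i$.

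Choose an interval $J\subset I$ of length $\min\{1,|I|\}\geq\tau$ containing $f(a_{k,i})$ and $f(a_{k,i+1})$. For $m\in\Lambda_{k,i}$, any values from $J$ at $u_m$ and $v_m$ give an $m$-modification of $f$. Hence (F1) holds.

To see that $\sigma_2^*=0$, fix $k$ and put $\theta=1/(k+1)$. Define $f(a_{k,i})=2\theta n_i$, where $n_i\in\{0,\dots,2k\}$ is the residue of $ik$ modulo $2k+1$. Consecutive values differ by $2-2\theta$ or by $2$, and the extreme values are $0$ and $4-4\theta$. For $m\in\Lambda_{k,i}$, let $f(u_m)=f(v_m)$ be the mean of $f(a_{k,i})$ and $f(a_{k,i+1})$. Let $f=2-2\theta$ outside $Y_k$. After subtracting $f(0)$, we have $f\in B_M$.

Every point $x$ other than the $a_{k,i}$ admits $a,a'\in\{a_{k,i}\}_i$ with
\[
f(a)-f(x)\geq d(a,x)-2\theta\quad\text{and}\quad f(x)-f(a')\geq d(x,a')-2\theta.
\]
So if $g\in B_M$ and $|g-f|<\theta$ at all the points $a_{k,i}$, then $\|g-f\|_\infty\leq3\theta$. These $g$ form a relatively weak$^*$ open set of diameter at most $12/(k+1)$.
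\end{ex}

This proves Proposition~\ref{prop:basic}. Our second aim is to lower the weak indices without changing the weak$^*$ ones. As in \cite[Example 3.2]{HKO1}, we add sequences of points that are eventually close to each given point, and take limits along them.

\begin{prop}\label{prop:hide}
Let $M=M_j(\tau)$, and let $L\geq8$ be an integer. There is a countable space $M'=M_j'(\tau,L)$, with all nonzero distances in $[1,4L]$, such that
\[
\sigma_i^*(M')=\sigma_i^*(M)\ \text{ for every $i$},\qquad\sigma_1(M')\leq4/L,\qquad\sigma_3(M')=0.
\]
\end{prop}
\begin{proof}
Regard $M$ as a complete weighted graph. Add four points $s^\pm,e^\pm$ and the sets $H_k=\{h_{k,l}^+,h_{k,l}^-\colon l\in\N\}$, $k\in\N$, with the following edges:
\begin{itemize}
\item length $L$ from $h_{k,l}^\pm$ to every point of $M\setminus\{u_m,v_m\colon m>l\}$, to every point of $H_{k'}$ with $k'\neq k$, and to $e^+$ and $e^-$;
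\item length $L+4$ from $s^+$ to every $h_{1,l}^+$, and from $s^-$ to every $h_{1,l}^-$;
\item length $2L$ from $0$ to $s^\pm$, and length $2L-4$ from $0$ to $e^\pm$.
\end{itemize}
Let $M'$ carry the path metric. The new edges have integer lengths at least $L$, so $M$ is a metric subspace of $M'$. Every point is within $2L$ of $0$. Recall that $|\varphi|\leq4$ for $\varphi\in B_M$.

\smallskip
\emph{The estimate $\sigma_j^*(M')\geq2\tau$.} Let $f\in B_{M'}$, and let $\varphi$ be an $m$-modification of $f|_M$. Extend $\varphi$ to $\widehat\varphi$ on $M'$ as follows. At $h=h_{k,l}^\pm$ with $l\geq m$, take the point of $K=[4-L,L-4]$ nearest to $f(h)$; we call such an $h$ truncated. At the other new points, keep the value of $f$.

We check that $\widehat\varphi\in B_{M'}$. The only new neighbours of $u_m$ and $v_m$ are truncated, so edges without truncated endpoints cause no problem. Neither do edges with two truncated endpoints. An edge from a truncated point to $M$ is fine because $(L-4)+4=L$. Finally, let an edge of length $\ell$ join a truncated $h$ to an untruncated new point $y$. In every case $|f(y)|\leq d(0,y)\leq\ell+L-4$. So the interval $[f(y)-\ell,f(y)+\ell]$ meets $K$. As it contains $f(h)$, it also contains $\widehat\varphi(h)$.

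The values of $\widehat\varphi$ outside $M$ depend only on $f$ and $m$, and $\widehat\varphi\to f$ pointwise as $m\to\infty$. Therefore the proof of Lemma~\ref{lem:lower}, with these extensions and weak$^*$ convergence, gives $\sigma_j^*(M')\geq2\tau$. For $j=1$, we need every weak$^*$ slice of $B_{M'}$ to contain an $f$ with $f|_M$ special. This follows from the rounding in Example~\ref{ex:cycle}, since the new edges have integer lengths.

\smallskip
\emph{The estimates $\sigma_i^*(M')\leq\sigma_i^*(M)$.} Every $\varphi\in B_M$ extends to a member of $B_{M'}$ with the values $L-4$ on $\bigcup_kH_k$, $2L$ at $s^\pm$, $2L-4$ at $e^+$, and $-4$ at $e^-$. This extension maximises each of the four functionals
\[
f(s^+),\qquad f(s^-),\qquad f(e^+),\qquad f(e^+)-f(e^-)
\]
over $B_{M'}$. Let $E$ be the set of $f\in B_{M'}$ at which all four are at distance less than $\delta$ from their maxima. For $f\in E$ and $h\in\bigcup_kH_k$, we have $f(e^+)-L\leq f(h)\leq f(e^-)+L$. Hence $f$ is within $\delta$ of the above values at every new point.

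For $U\subset B_M$, put $U'=\{f\in E\colon f|_M\in U\}$. If $U$ is nonempty and relatively weak$^*$ open, then so is $U'$. If $U$ is a weak$^*$ slice, its functional and the four above have a common maximiser, so their sum defines a weak$^*$ slice inside $U'$. If $g\in\Lip_0(M')$ satisfies $\|g|_M\|\leq D$, and $|g|\leq2\delta$ outside $M$, then
\[
\|g\|\leq\max\{D,(4D+4\delta)/L\}\leq D+\delta.
\]
Apply this to differences of elements of $U'$, to differences of elements of $\sum_l\lambda_lU_l'$, and to $2g$ when $f_l\pm g\in U_l'$ for all $l$. Letting $\delta\to0$, we get the four estimates. Together with the previous step and \eqref{eq:trivial}, they give $\sigma_i^*(M')=\sigma_i^*(M)$.

\smallskip
\emph{The weak indices.} Fix a free ultrafilter $\mathcal U$ on $\N$, and put $F_k^\pm(f)=\pm\lim_{l,\mathcal U}f(h_{k,l}^\pm)$. Both functionals are at most $L$ on $B_{M'}$. They equal $L$ at the function $f_k\in B_{M'}$ that is $\pm L$ at $h_{k,l}^\pm$ and zero elsewhere, except that $f_1(s^\pm)=\pm2L$. So
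\[
S_k=\{f\in B_{M'}\colon F_k^+(f)+F_k^-(f)>2L-\delta\}
\]
is a slice. Every $x\notin H_k\cup\{s^+,s^-\}$ is joined to both points $h_{k,l}^\pm$ by edges of length $L$ for all large $l$. Therefore
\begin{equation}\label{eq:hidden}
|f(x)|<\delta\qquad\text{for }f\in S_k\text{ and }x\notin H_k\cup\{s^+,s^-\}.
\end{equation}

Consider the slice given by $F_1^+(f)+F_1^-(f)+f(s^+)-f(s^-)>6L-\delta$. It contains $f_1$ and lies in $S_1$. Its members satisfy $2L-\delta<\pm f(s^\pm)\leq2L$, and hence $L-4-\delta<\pm f(h_{1,l}^\pm)\leq L$. So two of them differ by at most $4+\delta$ on $H_1$ and, by \eqref{eq:hidden}, by at most $2\delta$ elsewhere. No edge joins two points of $H_1$, and all edges meeting $H_1$ have length at least $L$. The diameter of this slice is thus at most $\max\{4\delta,(4+3\delta)/L\}$, and $\sigma_1(M')\leq4/L$.

Finally, by Lemma~\ref{lem:Hilbert}, each $S_k$ contains a slice $S_k'$ on which $f(s^+)$ and $f(s^-)$ vary by less than $\delta$. By \eqref{eq:hidden}, two elements of $\frac1n\sum_{k\leq n}S_k'$ differ by at most $2\delta+2L/n$ at every point. Hence $\sigma_3(M')=0$.
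\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (a) is necessary by \eqref{eq:trivial}. If $\sigma_1(M)=0$ or $\sigma_2(M)=0$, then $\Lip_0(M)$ fails the SSD2P, so $M$ is bounded and uniformly discrete by \cite[Theorem 2.2]{LR}. Proposition~\ref{prop:small} now gives (b).

Conversely, assume (a) and (b). Choose an integer $L\geq8$ with $4/L\leq t_i$ for those $i\in\{1,2\}$ with $t_i>0$. Glue together a two-point space, whose indices all vanish, the spaces $M_j(t_j/2)$ with $t_j>0$, and the spaces $M_j'(t_j^*/2,L)$ with $t_j^*>0$. The resulting space $M$ is countable, bounded, and uniformly discrete. By Lemma~\ref{lem:glue} and Propositions~\ref{prop:basic} and~\ref{prop:hide},
\[
\sigma_i^*(M)=\max_{j\geq i}\max\{t_j,t_j^*\}=t_i^*.
\]
The unprimed spaces contribute $\max_{j\geq i}t_j=t_i$ to $\sigma_i(M)$. It remains to see that the primed spaces contribute no more. For $i\geq3$, they contribute $0$. For $i\leq2$ with $t_i>0$, they contribute at most $4/L\leq t_i$. For $i\leq2$ with $t_i=0$, they contribute at most $t_i^*$, which is $0$ by (b). Thus $\sigma_i(M)=t_i$ for every $i$.
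\end{proof}

\end{document}
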